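# A short proof of the √n bound for subadditive Santa Claus and weighted Nash welfare

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Feng, Hu, Li and Zhang recently gave an $O(\sqrt n)$-approximation for max-min allocation among $n$ agents with subadditive valuations, and an entropy-dependent approximation for weighted Nash social welfare. We give a much shorter proof of both results. For max-min allocation, one rounding procedure handles additive, submodular and subadditive valuations, with any number of items. It uses only value queries and loses a factor $71\lceil\sqrt n\rceil$. For Nash welfare, we remove the need for maximum-entropy matchings and permanent approximation.

## 1. Introduction

A set $M$ of $m$ items is to be divided into disjoint sets $A_i$ among a set $N$ of $n$ agents. Throughout, a *valuation* is a monotone function $v:2^M\to\mathbb R_{\ge0}$ with $v(\emptyset)=0$ and $v(S\cup T)\le v(S)+v(T)$. Agent $i$ has valuation $v_i$, and we write $v_i(j)$ for $v_i(\{j\})$. A *value query* returns $v_i(S)$. A *demand query* at prices $p\ge0$ returns a set maximizing $v_i(S)-p(S)$.

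The *max-min* (Santa Claus) objective is $\min_i v_i(A_i)$. For positive rational weights with $\sum_i w_i=1$, the *weighted Nash social welfare* is $\mathrm{NSW}_w(A)=\prod_i v_i(A_i)^{w_i}$. Put $\Gamma(w)=\prod_i(nw_i)^{w_i/2}$, which lies in $[1,\sqrt n]$.

**Theorem 1** (Chen, Feng, Hu, Li and Zhang [8]).

(a) *Max-min allocation has a randomized polynomial-time $O(\sqrt n)$-approximation for additive valuations, for submodular valuations with value queries, and for subadditive valuations with demand queries.*

(b) *For subadditive valuations with demand queries, a randomized polynomial-time algorithm finds an allocation with $\mathbb E\,\mathrm{NSW}_w(A)\ge \mathrm{OPT}/O(\Gamma(w))$.*

**Earlier results.** For additive max-min allocation, the previous ratios were $O(\sqrt n\log^3 n)$ by Asadpour and Saberi [1] and $O(\sqrt{n\log n})$ by Saha and Srinivasan [17]. For subadditive valuations, Khot and Ponnuswami [15] obtained $2n-1$. Incomparable ratios $O(m^\varepsilon)$ are known for additive and submodular valuations [7, 22]. For subadditive Nash welfare, the known ratios were $O(n)$ in general [4] and $O(1)$ for equal weights [10].

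Both ratios in Theorem 1 match the integrality gap of the configuration LP [3, 8]. The lower bounds in [8] are separate results and are not treated here. To our knowledge, [8] contains the only previous proof of Theorem 1.

### What is new

We give a new proof of Theorem 1 through the two rounding theorems below. A *fractional allocation* is a family of random sets $(S_i)$ such that
$$\sum_i\Pr[j\in S_i]\le1\qquad\text{for every item } j .$$
This is a feasible point of the configuration LP. A *configuration* is a pair $(i,S)$ of positive *mass* $y_{i,S}=\Pr[S_i=S]$, and its value is $v_i(S)$. Algorithms receive the list of configurations and their rational masses.

**Theorem 2.** *Given a fractional allocation whose configurations all have value at least $71\lceil\sqrt n\rceil$, a polynomial-time algorithm using value queries finds, with probability at least $3/4$, an allocation with $v_i(A_i)\ge1$ for all $i$.*

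**Theorem 3.** *Given a fractional allocation whose configurations all have positive value, a randomized polynomial-time algorithm using value queries finds an allocation with*
$$\mathbb E\ln \mathrm{NSW}_w(A)\ \ge\ \sum_i w_i\,\mathbb E\ln v_i(S_i)-\ln\Gamma(w)-12 .$$

The max-min proof in [8] combines a negatively correlated random matching, a third-moment congestion estimate and Shmoys–Tardos rounding. For subadditive valuations it also needs additive lower bounds built from demand queries, a core of $128n^2$ items with backup items, and repeated runs of Feige's rounding merged by random colouring. It loses a factor $128\lceil\sqrt n\rceil$ for submodular valuations and $2^{32}\lceil\sqrt n\rceil$ for subadditive ones.

We replace all these steps by the following argument. Fix the item set $B$ of one maximum matching between agents and single items that satisfy them.

- One auction outside $B$ (Lemma 4) and one matching into $B$ satisfy all but $O(\sqrt n)$ agents.
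- The agents that cannot use the auction have all their small items inside $B$. A deterministic greedy algorithm (Lemma 6) satisfies all of them using at most $\lceil\sqrt n\rceil$ more items than agents. Imposing its solution therefore still leaves only $O(\sqrt n)$ agents unsatisfied. This is the main new idea.
- Those agents are served from a reserve.

The same auction gives Theorem 3. We do not need the Gibbs matchings, reference coupling, permanent approximation, calibration or colouring used in [8].

**Credit.** The random reserve for $O(\sqrt n)$ leftover agents, and the weighting of failures by LP mass, come from [8]. So do the independent-copies argument and the final Jensen step in Section 4. The bids in Lemma 4 are the recursive-height scores of MacRury et al. [16], which build on Feige's rounding [11] and on bid mirroring [12]. We give each bidder several such bids and analyse them by a tournament argument. Lemma 5 is a known type of concentration inequality [21, 18]. Dual transversal matroids were used for restricted Santa Claus in [9].

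**Conventions.** As in [8], all values are rationals with numerator and denominator at most $2^\sigma$ for a known $\sigma$. Running times are polynomial in $n,m,\sigma$ and the length of the other input. Demand queries then simulate value queries [6]. We sample exactly from explicit rational distributions; using fair bits instead adds only an exponentially small error.

## 2. Three lemmas

The proofs of Theorems 2 and 3 are self-contained apart from three textbook facts about a bipartite graph between agents and items (see [19]).

- **(M1)** If there is a fractional matching of size $x$, there is a matching with at least $x$ edges.
- **(M2)** (Mendelsohn–Dulmage.) A set of agents that can be matched can also be matched into the item set of any given maximum matching.
- **(M3)** Call a set of items *spare* if some maximum matching avoids it. The spare sets are the independent sets of a matroid, the dual of the transversal matroid. Its rank function is $\rho(Z)=|Z|+\nu(M\setminus Z)-\nu(M)$, where $\nu(Y)$ is the size of a largest matching into $Y$.

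We also use a simple operation. Suppose each item of $S$ is worth at most $\theta$. To *chop $S$ at level $c$*, scan its items and close a piece as soon as its value reaches $c$. Each piece is worth between $c$ and $c+\theta$, and the remainder is worth less than $c$. By subadditivity there are at least $(v(S)-c)/(c+\theta)$ pieces.

**Lemma 4 (auction).** *Let $(T_a)$ be a fractional allocation among bidders $a$ with valuations $v_a$, and let $V_a=\mathbb E\,v_a(T_a)>0$. Suppose every item that can occur in $T_a$ is worth at most $\theta_a$ to $a$. In polynomial time we can sample disjoint sets $G_a$, each consisting of items that can occur in $T_a$, such that*
$$\Pr[v_a(G_a)<\theta_a]\le 9\theta_a/V_a\qquad\text{for all } a .$$

*Proof.* Note that $V_a\le m\theta_a$. Put $s_a=\lfloor V_a/(8\theta_a)\rfloor$, and discard the bidders with $s_a=0$, for whom the claim is trivial.

Chop each configuration of $a$ at level $2\theta_a$, giving each piece the mass of its configuration. The pieces of $a$ have total mass at least $(8s_a-2)/3\ge2s_a$. Normalizing gives a distribution $\mathcal Q_a$ on sets worth at least $2\theta_a$, with
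$$\sum_a s_a\Pr_{Q\sim\mathcal Q_a}[j\in Q]\le\tfrac12\qquad\text{for every item }j. \tag{1}$$

*The auction.* Take an infinite rooted tree in which every node has $s_a$ children of type $a$, for each $a$. Label each node of type $a$ with an independent sample from $\mathcal Q_a$. A *$j$-path from $u$* is a downward path starting at $u$ in which every node after $u$ has $j$ in its label. By (1), the expected number of $j$-paths of length $\ell$ from $u$ is at most $2^{-\ell}$. So their maximum length $p_j(u)$ is almost surely finite.

Each child $u$ of the root bids $p_j(u)+1$ on every item $j$ in its label. The highest bid on $j$, if there is one, thus equals $p_j(\mathrm{root})$. Each item goes to a child making the highest bid, and $G_a$ is the set of items won by children of type $a$.

*Analysis.* Fix $a$ and write $s=s_a$. Let $u_1,\dots,u_s$ be the root's children of type $a$, with labels $Q_{01},\dots,Q_{0s}$ and vectors $p^c=p(u_c)$. Let $p^0$ be the vector $p(\mathrm{root})$ obtained after redrawing the labels of $u_1,\dots,u_s$ and of all their descendants. Then $p^0,\dots,p^s$ are i.i.d. and independent of the sets $Q_{0c}$. Every bid on $j$ by another type is at most $p^0_j$, so
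$$G_a\supseteq\{j\in Q_{0c}:p^c_j\ge p^0_j\}\qquad(1\le c\le s).$$

Draw further independent sets from $\mathcal Q_a$, so that every pair of distinct indices $c,c'\in\{0,\dots,s\}$ has its own set $Q_{cc'}=Q_{c'c}$. Say that $c$ *beats* $c'$ if
$$v_a\big(\{j\in Q_{cc'}:p^c_j\ge p^{c'}_j\}\big)\ge\theta_a .$$
Since $v_a(Q_{cc'})\ge2\theta_a$, in every pair at least one index beats the other. Hence at most one index is unbeaten. By symmetry, $0$ is unbeaten with probability at most $1/(s+1)\le8\theta_a/V_a$. If $0$ is beaten, then $v_a(G_a)\ge\theta_a$.

*Running time.* For each $j$ we visit only the nodes on $j$-paths from the root, drawing their children's labels when first needed. This takes at most $2m$ visits in expectation. If it takes more than $2m^2$, we stop and return empty sets. That has probability at most $1/m\le\theta_a/V_a$. ∎

**Lemma 5 (halving).** *Let $v$ be a valuation with $v(j)\le1$ for all $j\in S$, and let $R$ be a uniformly random subset of $S$. Then $\Pr[v(R)\le a]\le2^{\,a-v(S)/3}$.*

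*Proof.* Let $q=\Pr[v(R)\le a]$, and assume $q>0$. We build three sets $C_1,C_2,C_3$ by deciding the items one at a time. Let $q_c$ be the probability that $v(R)\le a$, given that $R$ agrees with $C_c$ on the items decided so far. Initially $q_1q_2q_3=q^3$.

Putting the next item into $C_c$ multiplies $q_c$ by some factor $1-\delta_c$, and leaving it out multiplies $q_c$ by $1+\delta_c$. By monotonicity, $\delta:=\min_c\delta_c\ge0$.

- If $\delta\le\frac12$, put the item into exactly one set, one that attains the minimum. The product $q_1q_2q_3$ is multiplied by at least $(1-\delta)(1+2\delta)\ge1$.
- Otherwise leave the item out of all three sets. The product at least doubles.

The product never exceeds $1$, so at most $3\log_2(1/q)$ items are left out of all three sets. It stays positive, so at the end $v(C_c)\le a$ for each $c$. Hence $v(S)\le3a+3\log_2(1/q)$. ∎

For the last lemma, fix an integer $k\ge1$ and a set $B$ of at most $k^2$ items. Call a configuration $(i,S)$

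- *single* if $S$ is one item worth at least $1$ to $i$ (this item need not lie in $B$);
- *inner* if $S\subseteq B$, $v_i(S)\ge11k$, and every item of $S$ is worth less than $1$ to $i$.

An inner configuration has more than $k$ items. So in any fractional allocation,
$$\sum_{\text{inner}}y_{i,S}|S|\le k^2\qquad\text{and}\qquad\sum_{\text{inner}}y_{i,S}\le k. \tag{2}$$

**Lemma 6 (few extra items).** *Suppose a set $N_0$ of agents has a fractional allocation in which every configuration is single or inner. In deterministic polynomial time we can find disjoint sets $A_i^*\subseteq M$, $i\in N_0$, with $v_i(A_i^*)\ge1$ and $\sum_{i\in N_0}(|A_i^*|-1)\le k$.*

*Proof.* Join $i\in N_0$ to $j\in M$ if $v_i(j)\ge1$, and use the notation of (M3) for this graph. Let $Z$ be any set of items. By (2), the single configurations form a fractional matching of size at least $|N_0|-k\ge\nu(M)-k$. By (M1), at most $\nu(M\setminus Z)$ of this mass lies outside $Z$. The rest uses up capacity in $Z$, so
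$$\sum_{\text{inner}}y_{i,S}|S\cap Z|\ \le\ |Z|-\big(\nu(M)-k-\nu(M\setminus Z)\big)=\rho(Z)+k. \tag{3}$$

We maintain the set $U$ of unserved agents and the set $X\subseteq B$ of items handed out, starting from $U=N_0$ and $X=\emptyset$. The invariant is that *$X$ is spare and $|X|\le k$.* Let $d$ be the number of agents of $U$ missed by a maximum matching between $U$ and all of $M$.

If $d=0$, then (M2) matches $U$ into $M\setminus X$. This finishes the proof, because $\sum_i(|A_i^*|-1)\le|X|\le k$. If $d\ge1$, we serve one more agent as follows.

*Candidate agents.* Let $U'\subseteq U$ consist of the $d$ missed agents and all agents reachable from them by alternating paths. Removing any one agent of $U'$ from $U$ lowers $d$ by one. The set $U'$ has only $|U'|-d$ neighbours, so its inner configurations have total mass at least $d$.

*Candidate items.* For $t=1,\dots,k$, greedily choose a maximal set $I_t\subseteq B\setminus(X\cup I_1\cup\dots\cup I_{t-1})$ such that $X\cup I_t$ is spare. Put $Z=B\setminus\bigcup_t I_t$.

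Some $I_t$ has at most $k$ items, and $X\cup I_t$ is a maximal spare subset of $Z\cup I_t$. Hence $\rho(Z)\le|X|+|I_t|\le2k$. By (3), the inner configurations with $|S\cap Z|>6k$ have total mass at most $\frac12$.

*The step.* Call an inner configuration $(i,S)$ *eligible* if $i\in U'$ and $|S\cap Z|\le6k$. The eligible configurations have mass at least $d-\frac12\ge d/2$. Choose one with the fewest items, and write $h_d=|S|$.

We have $\sum_t v_i(S\cap I_t)\ge11k-6k=5k$. Chopping each $S\cap I_t$ at level $1$ therefore gives at least $(5k-k)/2=2k$ disjoint pieces in total. Let $A_i^*$ be the one with the fewest items, so $|A_i^*|\le h_d/(2k)$. Add $A_i^*$ to $X$ and remove $i$ from $U$. The set $X$ stays spare, because $A_i^*$ lies in a single $I_t$.

*The bound on $|X|$.* Let $\mu_h$ be the total mass of inner configurations with at least $h$ items. If a step has $h_d\ge h$, then all its eligible configurations have at least $h$ items, so $d\le2\mu_h$. Different steps have different positive integers $d$. So at most $2\mu_h$ steps have $h_d\ge h$. Summing over all steps so far, including the present one, and using (2),
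$$|X|\le\frac1{2k}\sum_d h_d\le\frac1{2k}\sum_{h\ge1}2\mu_h=\frac1k\sum_{\text{inner}}y_{i,S}|S|\le k .$$
Thus the invariant is preserved. ∎

## 3. Max-min rounding: proof of Theorem 2

Put $k=\lceil\sqrt n\rceil$. Call an agent *satisfied* if its current set is worth at least $1$. Join $i\in N$ to $j\in M$ if $v_i(j)\ge1$, and let $B$ be the item set of a maximum matching. Then $|B|\le k^2$.

Shrink every configuration $(i,S)$ by the first rule that applies.

- If $S$ contains an item worth at least $1$ to $i$, keep only that item. The result is single.
- If $v_i(S\cap B)\ge11k$, keep $S\cap B$. The result is inner.
- Otherwise keep $S\setminus B$, which is worth at least $60k$. Call the result *outer*.

We keep the notation $S_i$ and $y_{i,S}$ for the resulting fractional allocation. Let $r_i$ be the outer mass of agent $i$, and let $N_0=\{i:r_i=0\}$. For $i\notin N_0$, define
$$\bar v_i(R)=\mathbb E\big[v_i(S_i\cap R)\ \big|\ (i,S_i)\text{ is outer}\big].$$
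This is a valuation. It satisfies $\bar v_i\le v_i$, $\bar v_i(M\setminus B)\ge60k$, and $\bar v_i(j)\le1$ for all $j$.

**Step 1: set aside a reserve.** Split $M\setminus B$ uniformly at random into $R_1$ and a reserve $R_2$. By Lemma 5, except with probability at most $2k^2\cdot2^{-4k}\le\frac18$,
$$\bar v_i(R_1)>16k\quad\text{and}\quad\bar v_i(R_2)>16k\qquad\text{for all }i\notin N_0. \tag{4}$$
Assume that (4) holds.

**Step 2: auction $R_1$.** Apply Lemma 4 to the agents $i\notin N_0$ with $\theta_i=1$. Here $T_i=S_i\cap R_1$ if $(i,S_i)$ is outer, and $T_i=\emptyset$ otherwise. Thus $V_i=r_i\bar v_i(R_1)>16kr_i$. Let $F\supseteq N_0$ be the set of agents still unsatisfied. Then
$$\mathbb E\sum_{i\in F}r_i\le\sum_{i\notin N_0}r_i\cdot\frac9{16kr_i}\le\frac{9k}{16}.$$
By Markov's inequality, $\sum_{i\in F}r_i\le5k$ except with probability less than $\frac18$. Assume this too. The remaining steps are deterministic.

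**Step 3: match into $B$.** The agents of $F$ have outer mass at most $5k$ and, by (2), inner mass at most $k$. So their single configurations form a fractional matching of size at least $|F|-6k$. By (M1) and (M2), we can match all but at most $6k$ of them into $B$. Now at most $6k$ agents are unsatisfied, and $R_2$ is untouched.

**Step 4: satisfy $N_0$.** Take the sets $A_i^*$, $i\in N_0$, from Lemma 6. While some $i\in N_0$ is unsatisfied, give it $A_i^*$, taking these items from wherever they are. The sets $A_i^*$ are disjoint, so this happens at most once for each $i$. Consider
$$\Phi=\#\{\text{unsatisfied agents}\}+\#\{\text{items taken from }R_2\}.$$
Taking one item raises $\Phi$ by at most one, and satisfying $i$ lowers it by one. So at the end $\Phi\le6k+\sum_{i\in N_0}(|A_i^*|-1)\le7k$, and every unsatisfied agent lies outside $N_0$.

**Step 5: use the reserve.** Put the remaining items of $R_2$ into a bag one at a time. As soon as some unsatisfied agent $i$ has $\bar v_i(\text{bag})\ge1$, give it the bag and start a new one.

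Suppose agent $i$ is never satisfied. Under $\bar v_i$, each item taken in Step 4 is worth at most $1$, each bag given away is worth at most $2$, and the last, unfinished bag is worth at most $1$. Hence $\bar v_i(R_2)\le2\cdot7k+1<16k$, contradicting (4).

So every agent is satisfied with probability at least $3/4$. ∎

## 4. Nash welfare rounding: proof of Theorem 3

**Step 1: heads and tails.** We mark one unit of mass per agent, as in Bei et al. [5]. Fix $i$. Give each pair $(S,j)$ with $j\in S$ the mass $y_{i,S}$, and sort the pairs by decreasing $v_i(j)$. Mark the first unit of mass, splitting one configuration into two copies if necessary. Every configuration contains an item of positive value, so this is possible and the least marked value $t_i$ is positive.

This splits $S_i$ into a marked part $H_i$ and the rest $T_i$, with $\mathbb E|H_i|=1$. Items of $H_i$ are worth at least $t_i$, and items of $T_i$ at most $t_i$. Define
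$$x_{ij}=\Pr[j\in H_i],\qquad z_{ij}=\Pr[j\in T_i],\qquad b_j=\sum_i x_{ij},$$
$$\bar v_i(R)=\mathbb E\,v_i(T_i\cap R),\qquad W_i=\max\{t_i,\bar v_i(M)\}.$$
Then $\sum_j x_{ij}=1$, $\sum_j b_j=n$ and $\sum_i z_{ij}\le1-b_j$. Also $\bar v_i$ is a valuation with $\bar v_i(j)\le t_iz_{ij}$.

By subadditivity,
$$v_i(S_i)\le W_i\cdot\Big(|H_i|+\frac{v_i(T_i)}{W_i}\Big)\cdot\prod_{j\in H_i}\max\Big\{1,\frac{v_i(j)}{W_i}\Big\}.$$
The middle factor has mean at most $2$. Taking logarithms and applying Jensen's inequality gives
$$\mathbb E\ln v_i(S_i)\le\ln2+\sum_j x_{ij}\ln\max\{v_i(j),W_i\}. \tag{5}$$

**Step 2: match the heads.** We sample a matching $\pi:N\to M$, with item set $B$, such that
$$\Pr[\pi(i)=j]=x_{ij}\qquad\text{and}\qquad\Pr[J\subseteq B]\le\prod_{j\in J}b_j\quad\text{for all }J\subseteq M. \tag{6}$$

This is standard dependent rounding [13, 17]; here is the argument. While $x$ has fractional edges, take a cycle of them or, if there is none, a maximal path. Both ends of such a path are items with no other positive edge. Add $+\xi$ and $-\xi$ alternately along the cycle or path. Here $\xi$ has mean zero and takes the two extreme values that keep all edges in $[0,1]$, so some edge becomes integral.

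Agent degrees and the expectations of edge values are preserved. Item degrees change only at the two ends of a path, by $+\xi$ and $-\xi$. So the product of the degrees in $J$ does not increase in expectation, which proves (6).

**Step 3: the loss from deleting $B$.** Put
$$P_i=\sum_{j:\,b_j<1}\frac{z_{ij}b_j}{1-b_j},\qquad k_i=\lfloor\sqrt{P_i}\rfloor+1,\qquad V_i=\max\{t_i,\bar v_i(M\setminus B)\}.$$
Since $\sum_iP_i\le\sum_jb_j=n$, we have $\sum_ik_i^2\le\sum_i(2P_i+2)\le4n$. We claim that
$$\mathbb E\ln(W_i/V_i)\le\ln(2k_i)+1. \tag{7}$$

Drop the index $i$ and put $\lambda=W/(2kt)$. Always $W/V\le2k\lambda$, so we may assume $\lambda>1$. In particular $W=\bar v(M)$. Let $q=\Pr[\bar v(M\setminus B)\le W/(2k)]$.

Take independent copies $B_1,\dots,B_k$ of $B$, and let $D$ be their intersection. Writing $z(D)=\sum_{j\in D}z_j$, subadditivity gives
$$W\le\sum_{c=1}^k\bar v(M\setminus B_c)+t\,z(D).$$
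So with probability at least $q^k$ we have $z(D)\ge W/(2t)=k\lambda$.

On the other hand, $2^z\le1+z$ on $[0,1]$, and $kb^k\le b+\dots+b^k\le b/(1-b)$ on $[0,1)$. Items with $b_j=1$ have $z_j=0$. Expanding the product below and using (6),
$$\mathbb E\,2^{z(D)}\le\mathbb E\prod_{j\in D}(1+z_j)\le\prod_j(1+z_jb_j^k)\le e^{P/k}\le e^k .$$
Markov's inequality now gives $q^k\le e^k2^{-k\lambda}$, so $q\le e\,2^{-\lambda}$. Therefore
$$\mathbb E\ln(W/V)\le\ln(2k)+q\ln\lambda\le\ln(2k)+1,$$
because $e\ln\lambda\le\lambda\le2^\lambda$. This proves (7).

**Step 4: auction the tails.** Fix $\pi$. For each agent $i$ and integer $\ell\ge1$ with $4^{-\ell}V_i\ge t_i$, create a bidder with valuation $v_i$ and threshold $\theta=4^{-\ell}V_i$. Its random set is $T_i\setminus B$ with probability $2^{-\ell}$ and is empty otherwise, so its mean value is $2^{-\ell}V_i$. Each agent has at most $\log_4m$ bidders, since $V_i\le mt_i$. The random sets form a fractional allocation, since $\sum_{\ell\ge1}2^{-\ell}=1$.

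Apply Lemma 4. Let $G_i$ be the set of all items won by the bidders of $i$, and output $A_i=\{\pi(i)\}\cup G_i$.

Put $Y_i=\min\{V_i,v_i(A_i)\}$. Then $Y_i\ge t_i$, because $v_i(\pi(i))\ge t_i$. For every $\ell\ge1$ we have $\Pr[Y_i<4^{-\ell}V_i]\le9\cdot2^{-\ell}$. Indeed, this is Lemma 4 if the corresponding bidder exists, and otherwise the event is impossible. Hence
$$\mathbb E\log_4(V_i/Y_i)\le\sum_{\ell\ge0}\min\{1,9\cdot2^{-\ell}\}<6. \tag{8}$$

**Step 5: add up the losses.** Since $Y_i\le V_i\le W_i$,
$$v_i(A_i)\ge\max\{v_i(\pi(i)),Y_i\}\ge\frac{Y_i}{W_i}\max\{v_i(\pi(i)),W_i\}.$$
Taking logarithms and expectations, (5)–(8) give
$$\mathbb E\ln v_i(A_i)\ge\mathbb E\ln v_i(S_i)-\ln k_i-14\ln2-1 .$$
Finally, by Jensen's inequality and $\sum_ik_i^2\le4n$,
$$\sum_iw_i\ln k_i=\ln\Gamma(w)+\frac12\sum_iw_i\ln\frac{k_i^2}{nw_i}\le\ln\Gamma(w)+\ln2 .$$
Since $15\ln2+1<12$, Theorem 3 follows. ∎

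## 5. Solving the LP: proof of Theorem 1

It remains to compute the fractional allocations. This is the standard method of approximate dual separation [3, 8], which we carry out once for both objectives. We use two published tools, both also used in [8].

- **Knapsack.** Given prices $p\ge0$ and a budget, one can find in polynomial time a set within the budget whose value is at least a third of the best possible. Value queries suffice for submodular valuations [20], and demand queries suffice for subadditive ones [2].
- **Ellipsoid method.** Given a separation oracle for a system of rational inequalities, each of polynomial encoding length, one can decide its feasibility in polynomial time [14, Theorem 6.4.1].

In this section, all configurations are required to have positive value.

**Lemma 7.** *Let $g_i$, $i\in N$, be explicitly given nondecreasing rational step functions, and let $\Lambda$ be rational. There is a polynomial-time procedure that either gives up or returns a fractional allocation with $\sum_i\mathbb E\,g_i(v_i(S_i))\ge\Lambda$. It does not give up if some fractional allocation $(S_i^*)$ has $\sum_i\mathbb E\,g_i(v_i(S_i^*)/3)\ge\Lambda$.*

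*Proof.* By Farkas' lemma, a family $\mathcal C$ of pairs $(i,S)$ supports the required fractional allocation if and only if the following system in $(z,p,\alpha)$ is infeasible:
$$p\ge0,\qquad\alpha\ge0,\qquad\sum_iz_i+p(M)\le\alpha\Lambda-n,$$
$$z_i+p(S)\ge\alpha\,g_i(v_i(S))\qquad\text{for }(i,S)\in\mathcal C .$$

Run the ellipsoid method with $\mathcal C$ the family of all pairs of positive value. To separate a point that satisfies the first line, call the knapsack algorithm for each $i$ and each value $\gamma$ of $g_i$, with budget $\alpha\gamma-z_i-1$ if this is nonnegative. Give up if no returned set violates its constraint.

Suppose $(S_i^*)$ exists. The first line implies
$$\sum_i\mathbb E\big[z_i+p(S_i^*)+1-\alpha\,g_i(v_i(S_i^*)/3)\big]\le0 .$$
So some configuration $(i,S^*)$ fits the budget for $\gamma=g_i(v_i(S^*)/3)$. The set $S$ returned by that call has $v_i(S)\ge v_i(S^*)/3>0$. Thus $z_i+p(S)<\alpha\gamma\le\alpha\,g_i(v_i(S))$, and we do not give up.

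In this case every point is separated, and the method reports infeasibility. The same run is valid for the subsystem of polynomially many constraints it has seen, so that subsystem is infeasible too. We solve the primal LP on the corresponding pairs. ∎

*Proof of Theorem 1.* We may assume $\mathrm{OPT}>0$, as otherwise any allocation is optimal. Then $2^{-\sigma}\le\mathrm{OPT}\le2^\sigma$. An optimal allocation serves as $(S_i^*)$ in Lemma 7.

(a) Use $g_i(x)=\mathbf 1[x\ge T]$ and $\Lambda=n$, for every power of two $T\in[2^{-\sigma-3},2^\sigma]$. The procedure succeeds whenever $T\le\mathrm{OPT}/3$. So the largest successful $T$ is at least $\mathrm{OPT}/6$, and all its configurations are worth at least $T$. After rescaling, Theorem 2 gives every agent value at least $\mathrm{OPT}/(426\lceil\sqrt n\rceil)$ with probability at least $3/4$. Repetition makes the failure probability arbitrarily small. Additive valuations are submodular, and submodular valuations are subadditive, so this covers all three cases with the stated queries.

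(b) Use $g_i(x)=w_i\lfloor\log_2x\rfloor$ on the relevant range $[2^{-\sigma}/3,2^\sigma]$, for every integer $\Lambda\in[-\sigma-3,\sigma]$. The procedure succeeds for $\Lambda=\lfloor\log_2\mathrm{OPT}\rfloor-3$. So the largest successful $\Lambda$ gives $\sum_iw_i\,\mathbb E\ln v_i(S_i)\ge\ln(\mathrm{OPT}/16)$. By Theorem 3 and Jensen's inequality,
$$\mathbb E\,\mathrm{NSW}_w(A)\ge\frac{\mathrm{OPT}}{16e^{12}\,\Gamma(w)} .$$
This completes the proof. ∎
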